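# CONVERGENCE TO EQUILIBRIUM FOR INFINITE HAMILTONIAN SYSTEMS WITH KAC COLLISIONS

Claude

*Autonomous unpublished manuscript*

We study infinitely many particles which move under Hamiltonian forces and undergo Kac's random collisions with their nearest neighbors, at an arbitrary positive rate. We treat anharmonic chains of Fermi–Pasta–Ulam type, and lattices of rotors with an arbitrary smooth finite-range interaction in any dimension. For every translation-ergodic initial law of finite entropy per site, we prove that the time averages along a trajectory converge to Gibbs equilibrium, at the temperature determined by the initial values of the conserved quantities. The law at time $t$ converges as well, outside a set of times of density zero. In particular, the velocities become Maxwellian. No smallness, convexity, mixing or higher moment condition is imposed, and phase transitions are allowed. The classical entropy argument shows only that limit points are mixtures of Gibbs states. We show that no energy is lost in the limit and that only one temperature occurs.

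*AMS subject classifications.* 60K35, 82C22, 82C40.

*Key words and phrases.* Approach to equilibrium, Kac's model, anharmonic chain, conservative noise, ergodic hypothesis, obstacle problem.

## 1. Introduction and presentation of new results.

### 1.1. *Introduction.*

In the model of Kac (1956), a collision replaces two velocities by

$$
(p_x\cos\theta-p_y\sin\theta,\ p_x\sin\theta+p_y\cos\theta),\tag{1}
$$

with $\theta$ uniform on $[0,2\pi)$. If all pairs collide at the same rate and the number of particles tends to infinity, the law of one velocity solves the Kac equation. Developing an idea of McKean (1966), Gabetta and Regazzini (2008) proved that this law converges to a Maxwellian if and only if the initial energy is finite. The temperature of the limit is then fixed by that energy.

Much more is now known in this setting. Optimal rates were found by Dolera, Gabetta and Regazzini (2009) and, for Maxwellian molecules, by Dolera and Regazzini (2014). For the underlying particle system, see Janvresse (2001), Carlen, Carvalho and Loss (2003) and Mischler and Mouhot (2013).

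These results concern particles which have no positions and exert no forces, and each of which can collide with any other. The question that the model was meant to illuminate concerns extended matter: does a large system with local, conservative interactions reach the thermal equilibrium prescribed by its energy? We address this question by keeping the rule (1), restricting it to neighbors, and restoring the Hamiltonian motion between collisions.

Particles are labeled by $x\in\mathbb Z^d$. A configuration is $\omega=(\eta_x,p_x)_x$, and particle $x$ has energy

$$
e_x=k_x+U_x(\eta),\qquad k_x=p_x^2/2 .
$$

We consider two classes of systems.

*The chain.* Here $d=1$, and $\eta_x=r_x=q_{x+1}-q_x\in\mathbb R$ is the difference between the positions of two consecutive particles. We put $U_x=\frac12[V(r_{x-1})+V(r_x)]$, where

$$
V\in C^2(\mathbb R),\qquad \sup|V''|<\infty,\qquad \liminf_{|r|\to\infty}V'(r)/r>0 .\tag{2}
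$$

Adding a constant, we assume $V\ge1$. Then $V$ is comparable to $1+r^2$, and $V'^2\le CV$. We write $\partial_x=\partial/\partial q_x=\partial/\partial r_{x-1}-\partial/\partial r_x$.

*The rotors.* Here $d\ge 1$ is arbitrary, $\eta_x=q_x\in\mathbb R/2\pi\mathbb Z$ and $\partial_x=\partial/\partial q_x$. The $U_x$ are the translates of an arbitrary $C^2$ function $U_0\ge0$ of finitely many angles.

In both cases the force on particle $x$ is $F_x=-\sum_y\partial_xU_y$, and each bond $b=\{x,y\}$ of nearest neighbors undergoes the collision (1) at rate $\gamma>0$. The generator is

$$
L=A+\gamma S,\qquad A=\sum_x\Big(p_x\partial_x+F_x\frac{\partial}{\partial p_x}\Big),\qquad S=\sum_b(\Pi_b-1),\tag{3}
$$

where $\Pi_b$ averages over the rotations of bond $b$. The state space is

$$
\Omega=\Big\{\omega:\ \|\omega\|^2:=\sum_x\exp(-|x|)\,|\omega_x|^2<\infty\Big\},
$$

with the corresponding metric. Here $|x|$ is the $\ell^1$ norm.

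The basic result for such systems is due to Fritz, Funaki and Lebowitz (1994); see also Olla, Varadhan and Yau (1993) and Liverani and Olla (1996). For several kinds of conservative noise, it says that translation-invariant stationary laws of finite entropy per site are *mixtures* of Gibbs states. This does not determine the fate of a given initial law, for two reasons.

First, a positive fraction of the energy might concentrate on a vanishing fraction of the particles and disappear in the limit. A bound on the relative entropy does not prevent this, because the Gibbs distribution of the energy has only an exponential tail. Second, the system might develop ever larger regions at different temperatures, since weak limits of ergodic laws need not be ergodic.

For harmonic forces the covariances obey closed equations, and the relaxation of the energy is well understood; see Bernardin (2007), Lukkarinen (2014) and Komorowski, Olla and Simon (2026). For anharmonic chains, Olla and Sasada (2013) prove diffusion of the energy fluctuations in equilibrium, with a noise that also acts on the positions. They point out that the usual relative entropy techniques do not apply to energy diffusion out of equilibrium in their model. We know of no earlier theorem that identifies the limit, from general initial laws, for an infinite anharmonic system with conservative noise.

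### 1.2. *Presentation of new results.*

Let $m$ be the law on one site under which $p$ is standard Gaussian and $\eta$ is independent of $p$, standard Gaussian for the chain and uniform for the rotors. Write $H(\cdot\,|\,\cdot)$ for relative entropy. Our only assumption on the initial law $\mu$ is:

**(H)** *$\mu$ is invariant and ergodic under translations, and its marginals satisfy $H(\mu_\Lambda\,|\,m^\Lambda)\le C|\Lambda|$ for all cubes $\Lambda$.*

This implies that $\bar e:=\mu(e_0)$ is finite, and so is $\bar r:=\mu(r_0)$ for the chain. It does not imply any moment of order higher than two. For example, the $\omega_x$ may be independent, with any common density of finite entropy and variance.

Let $\mu_t$ be the law of $\omega(t)$, and put

$$
\bar\mu_t=\frac1t\int_0^t\mu_s\,ds,\qquad \rho_t=\frac1t\int_0^t\delta_{\omega(s)}\,ds .
$$

Convergence of probability measures means weak convergence, and "dist" is a bounded metric for it. For the chain, $G_{T,\tau}$ denotes the Gibbs state with temperature $T>0$ and tension $\tau\in\mathbb R$. It is the product measure with one-site density proportional to $\exp\{-(p^2/2+V(r)-\tau r)/T\}$.

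**THEOREM 1.** *Consider the chain, with $\gamma>0$, and assume* (H). *There is a unique pair $(T_*,\tau_*)$ such that $G=G_{T_*,\tau_*}$ satisfies $G(e_0)=\bar e$ and $G(r_0)=\bar r$. Moreover:*

(a) *for every bounded continuous $g$ on $\Omega$,*

$$
\frac1t\int_0^tg(\omega(s))\,ds\to G(g)\quad\text{in probability}\qquad(t\to\infty);
$$

(b) *$\mu_t\to G$ as $t\to\infty$ outside a set of times of density zero.*

For the rotors, let $\mathscr G_T$ be the set of Gibbs states at temperature $T$. These are the laws under which each $\omega_x$, given the other coordinates, has density proportional to $\exp\{-(k_x+\sum_yU_y)/T\}$. The sum runs over the $U_y$ that depend on $q_x$.

**THEOREM 2.** *Consider the rotors, with $d\ge1$ and $\gamma>0$, and assume* (H). *There is a unique $T_*>0$ for which the set $\mathscr G_*$ of translation-invariant $\nu\in\mathscr G_{T_*}$ with $\nu(e_0)=\bar e$ is nonempty. Moreover:*

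(a) *$\operatorname{dist}(\rho_t,\mathscr G_{T_*})\to0$ in probability as $t\to\infty$;*

(b) *$\operatorname{dist}(\mu_t,\mathscr G_*)\to0$ as $t\to\infty$ outside a set of times of density zero.*

If the Gibbs state at temperature $T_*$ is unique, the conclusions of Theorem 2 are those of Theorem 1. Part (a) is then the equality of time averages and ensemble averages, for initial laws that are in general singular with respect to equilibrium.

Whether or not there is a phase transition, the velocities become independent and Maxwellian at the single temperature $T_*$. In particular, in both systems,

$$
\sup_{v\in\mathbb R}\Big|\mu_t\{p_0\le v\}-\int_{-\infty}^v\frac{\exp(-u^2/2T_*)}{\sqrt{2\pi T_*}}\,du\Big|\to0
$$

outside a set of times of density zero.

Ergodicity cannot be dropped, since mixtures of Gibbs states are stationary. Nor can one take $\gamma=0$, since the harmonic chain then has many other stationary Gaussian states; see Spohn and Lebowitz (1977). On the other hand, we do not prove that the exceptional times in (b) can be removed, and we obtain no rate. Condition (2) allows multiple wells, but not quartic growth at infinity.

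Both theorems rest on the following estimates. Let $\Delta u_x=\sum_{y\sim x}(u_y-u_x)$ be the lattice Laplacian. Let $\pi_\lambda$ be the probability on $\mathbb Z^d$ defined by

$$
(\lambda-\Delta)\pi_\lambda=\lambda\delta_0\qquad(\lambda>0).\tag{4}
$$

Convolution with $\pi_\lambda$ averages over distances of order $\lambda^{-1/2}$.

**THEOREM 3.** *Under* (H), *the following statements hold for both systems.*

(i) *There is a constant $C$ such that, for every $\varepsilon\in(0,1)$,*

$$
\limsup_{t\to\infty}\ \sup_{s\le t}\ \mu_s\big(|(\pi_{\varepsilon/t}*e)_0-\bar e|\big)\le C\sqrt\varepsilon .
$$

(ii) $\displaystyle\lim_{K\to\infty}\limsup_{t\to\infty}\bar\mu_t\big((k_0-K)_+\big)=0$.

(iii) *There is a function $\kappa(t)=o(t^{-1/2})$ such that, for all bounded measurable $g$,*

$$
|\bar\mu_t(g\circ\sigma)-\bar\mu_t(g)|\le\kappa(t)\,|x-y|\,\|g\|_\infty
$$

*whenever $\sigma$ exchanges $p_x$ and $p_y$, or $\sigma$ is a rotation* (1) *of a bond $\{x,y\}$.*

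Part (ii) excludes the loss of kinetic energy. By (i), the energy is nearly uniform on scales $M\sqrt t$ with $M$ large. By (iii), the temperature cannot vary over distances $M\sqrt t$, however large $M$ is. The two ranges of scales overlap, and this is what excludes mixtures.

The main point is to prove (i) and (ii) with only a first moment of the energy. The collisions dissipate the $H^{-1}$ norm of the energy profile, but the mean square of this norm may be infinite, and its interaction with the Hamiltonian current involves higher moments. We replace it by nonlinear functionals of at most linear growth. For the rotors, the functional is the value of an obstacle problem. For the chain, it is an explicit ratio. The chain also requires a virial inequality to control the potential energy.

Several ingredients are classical. The use of entropy production to study limit points goes back to Holley (1971). Part (iii) is a form of the two-block estimate of Guo, Papanicolaou and Varadhan (1988). Quadratic $H^{-1}$ estimates are familiar for gradient systems; see, for example, Chang and Yau (1992). Lemma 3 below adapts the argument of Fritz, Funaki and Lebowitz (1994).

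Section 2 contains some preliminaries and the proof of Theorem 3. Theorems 1 and 2 are proved in Section 3. The proofs of three preparatory lemmas are given in the Appendix.

## 2. Preliminaries and proof of Theorem 3.

Positive constants $c,C$ may depend on the potential, $d$, $\gamma$ and $\mu$. They do not depend on time or on $N,\lambda,\varepsilon,K$. A function is *local* if it depends on finitely many coordinates.

### 2.1. *Periodic approximation and entropy production.*

Restrict $\mu$ to a cube of side $N$, identify the cube with $(\mathbb Z/N\mathbb Z)^d$, and average the resulting law over the translations of this torus. Let $\mu_t^N$ be its evolution under the periodic version of (3). It is translation invariant. Functions on the torus are identified with periodic functions on $\mathbb Z^d$.

**LEMMA 1.** *The generator* (3) *defines a Markov process on $\Omega$ whose semigroup $P_t$ preserves bounded continuous functions. If the initial second moments are bounded uniformly in $x$, Dynkin's formula holds for all local $C^1$ functions with gradient of at most linear growth. Under* (H), *$\mu_t(e_0)=\bar e$, and the finite-dimensional marginals of $\mu^N_t$ converge to those of $\mu_t$ as $N\to\infty$.*

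Let $m_N$ be the law on torus configurations with density proportional to $\exp(-\sum_xe_x)$. Put $f_t=d\mu_t^N/dm_N$ and

$$
D_N(t)=\sum_{i=1}^d\big\|\sqrt{f_t}-\Pi_{b_i}\sqrt{f_t}\big\|^2_{L^2(m_N)},
$$

where $b_i$ is a bond in the $i$th direction. For the rest of this section, $\mathbb E$ denotes expectation under $\mu_s^N$, and the time $s$ is often omitted.

**LEMMA 2.** *One has $\int_0^\infty D_N(s)\,ds\le C$. The relative entropy of the law of $p_0$ under $\mu_s^N$, with respect to the standard Gaussian, is at most $C$. If $Y$ is odd in $p_0$, then*

$$
|\mathbb EY|\le2\sqrt{D_N}\,(\mathbb EY^2)^{1/2}.\tag{5}
$$

*If $\sigma$ is as in Theorem* 3(iii), *then*

$$
|\mathbb E(g\circ\sigma)-\mathbb Eg|\le8|x-y|\sqrt{D_N}\,\|g\|_\infty .\tag{6}
$$

From now on, $N$ runs through a subsequence along which $\int_0^nD_N$ converges for every integer $n$. The limits increase with $n$ and are bounded, so

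$$
\lim_{t_0\to\infty}\ \sup_{t\ge t_0}\ \limsup_N\int_{t_0}^tD_N(s)\,ds=0 .\tag{7}
$$

Put $\kappa(t)=8\limsup_Nt^{-1}\int_0^t\sqrt{D_N}$. Splitting the integral at $t_0$ and using the Cauchy–Schwarz inequality and (7), we get $\kappa(t)=o(t^{-1/2})$. Now (6) and Lemma 1 give Theorem 3(iii) for bounded continuous local $g$. Such functions determine the total variation norm, so (iii) is proved.

### 2.2. *Reduction to a differential inequality.*

We write $\pi=\pi_\lambda$ and $w=\pi*e$. The measure $\pi$ is the law of the random walk generated by $\Delta$, at an independent exponential time of mean $1/\lambda$. Hence $\sum_y|y|\pi(y)\le C\lambda^{-1/2}$, and $\pi(0)\to0$ as $\lambda\to0$.

The Fourier transform of $\pi$ tends boundedly to the indicator of the origin. By the spectral theorem, for an ergodic square-integrable field $u$, the variable $(\pi*u)_0$ therefore tends to its mean in $L^2$. By truncation, the same holds in $L^1$ for an ergodic integrable field.

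We need three computations on the torus, where $\langle\cdot,\cdot\rangle$ is the scalar product of the counting measure.

First, let $b=\{x,y\}$ and $v=\delta_x-\delta_y$. Evaluating the periodic version of (4) at the origin gives

$$
0\le(\pi*v)_x=-(\pi*v)_y\le\frac\lambda{2d}.\tag{8}
$$

Second, a collision on $b$ replaces $k_x$ by $\xi(k_x+k_y)$, where $\xi$ is the squared cosine of a uniform angle. So it replaces $e$ by $e+\zeta v$, where $\zeta=\xi k_y-(1-\xi)k_x$. Both $\xi$ and $1-\xi$ have mean $1/2$ and second moment $3/8$. As $k_x,k_y\ge0$, averaging over $\xi$ gives

$$
E_\xi\zeta=\tfrac12(k_y-k_x),\qquad E_\xi\zeta^2\le\tfrac38(k_x^2+k_y^2).\tag{9}
$$

In particular, $\sum_bE_\xi\zeta\,\langle v,\varphi\rangle=\frac12\langle k,\Delta\varphi\rangle$ for every $\varphi$.

Third, let $\Psi$ be a $C^1$ function of the profile $e$, and let $\varphi_x=\partial\Psi/\partial e_x$. Then

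$$
A\Psi=\sum_xp_xa_x,\qquad a_x=\sum_y(\varphi_y-\varphi_x)\,\partial_xU_y .\tag{10}
$$

Each $a_x$ is even in every velocity.

For small $\lambda$ and large $N$, we shall construct a translation-invariant $\Psi$ and a function $X(s)\ge0$ with the following properties. The function $\psi(s)=N^{-d}\,\mathbb E\Psi$ is nonnegative, and

$$
\lim_{\lambda\to0}\limsup_N\psi(0)=0,\tag{11}
$$

$$
\psi'\le C\sqrt\lambda,\qquad \psi'+c\lambda X\le C\lambda+CD_N,\tag{12}
$$

$$
\mathbb E|w_0-\bar e|\le C\sqrt\psi,\qquad \mathbb E(k_0-K)_+\le C\sqrt\psi+CX/K .\tag{13}
$$

In both constructions, for fixed $N$ and $\lambda$, the functions $\Psi$ and $L\Psi$ are bounded by a multiple of the conserved quantity $1+\sum_xe_x$. Hence $\psi$ is absolutely continuous and $\psi'=N^{-d}\,\mathbb EL\Psi$.

Let us deduce Theorem 3(i) and (ii) from these properties. Fix $\varepsilon\in(0,1)$, and use (7) to choose $t_0$ such that $\limsup_N\int_{t_0}^tD_N\le\varepsilon$ for all $t\ge t_0$. Take $\lambda=\varepsilon/t$. Apply the first inequality in (12) on $[0,t_0]$ and the second on $[t_0,t]$. With (11), this gives

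$$
\limsup_{t\to\infty}\limsup_N\ \sup_{s\le t}\psi(s)\le C\varepsilon .
$$

Integrating the second inequality in (12) over $[0,t]$ gives

$$
\limsup_{t\to\infty}\limsup_N\frac1t\int_0^tX(s)\,ds\le\frac C\varepsilon .
$$

Insert these bounds in (13), and let $N\to\infty$ using Lemma 1 and Fatou's lemma. For $w_0$, first restrict the convolution to $|y|\le n$, which causes an error of at most $C\sum_{|y|>n}\pi(y)$ in $L^1$, uniformly in $N$. We obtain (i), and also

$$
\limsup_{t\to\infty}\bar\mu_t\big((k_0-K)_+\big)\le C\sqrt\varepsilon+\frac C{\varepsilon K}.
$$

Letting $K\to\infty$ and then $\varepsilon\to0$ proves (ii). It remains to construct $\Psi$ and $X$.

### 2.3. *The functional for the rotors.*

Define

$$
\Psi(e)=\max_{\varphi\le1}\Big\{\langle\varphi,e-\bar e\rangle-\tfrac12\langle\varphi,(1-\lambda^{-1}\Delta)\varphi\rangle\Big\}.\tag{14}
$$

The expression in braces is strongly concave in $\varphi$. So the maximizer is unique and continuous in $e$, and $\Psi$ is $C^1$ with gradient equal to the maximizer. From now on $\varphi$ denotes this maximizer. The optimality conditions are

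$$
(1-\lambda^{-1}\Delta)\varphi=z:=e-\bar e-h,\qquad h\ge0,\qquad h_x(1-\varphi_x)=0 .\tag{15}
$$

Thus $\varphi=\pi*z$. For every $h'\ge0$, with $z'=e-\bar e-h'$, we have

$$
\Psi(e)\le\tfrac12\langle z',\pi*z'\rangle+\sum_xh'_x,\qquad\text{with equality for }h'=h .\tag{16}
$$

The inequality follows by using $\langle\varphi,h'\rangle\le\sum_xh'_x$ in (14) and then dropping the constraint. The equality follows from (15). One may think of $h$ as the concentrated part of the energy, which is charged only linearly.

Put

$$
e^\flat=e-h,\qquad k^\flat=(k-h)_+,\qquad k^\sharp=k-k^\flat\le h,\qquad X=\mathbb E(k_0^\flat)^2 .
$$

If $h_x>0$, then $\varphi$ attains its maximum $1$ at $x$, and (15) gives $e_x^\flat\ge\bar e+1$. If $h_x=0$, then $e_x^\flat=e_x$. Hence $e^\flat\ge0$, and consequently

$$
k^\flat\le e^\flat\le k^\flat+\|U_0\|_\infty,\qquad -\bar e\le\varphi\le1 .
$$

Since $\Delta\varphi=\lambda(\varphi+\bar e-e^\flat)$, we obtain

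$$
\Delta\varphi\le\lambda(1+\bar e-k^\flat),\qquad|\Delta\varphi|\le C\lambda(1+k^\flat).\tag{17}
$$

As $\varphi$ is bounded, $k^\flat\le C/\lambda$, so $X$ is finite.

*Proof of* (11) *and* (13). Taking $h'=e$ in (16) shows that $0\le\psi\le C$. Next take $h'=(e-K)_+$, and let $\delta_K=\mu((e_0-K)_+)$. The field $z'$ is then bounded and ergodic under $\mu$, with mean $-\delta_K$. Therefore

$$
\limsup_{\lambda\to0}\limsup_N\psi(0)\le\tfrac12\delta_K^2+\delta_K,
$$

and (11) follows as $K\to\infty$.

The equality in (16) gives $\mathbb Eh_0\le\psi$ and $\mathbb E\varphi_0^2\le2\psi$. Now (13) follows from

$$
w-\bar e=\varphi+\pi*h,\qquad (k-K)_+\le h+(k^\flat)^2/K .
$$

*The collisions.* Split the transfer of energy as $\zeta=\zeta^\flat+\zeta^\sharp$, according to $k=k^\flat+k^\sharp$. Since $k^\sharp\le h$, the field $h'=h+\zeta^\sharp v$ is nonnegative, and it has the same sum as $h$. Apply (16) to the profile $e+\zeta v$ with this $h'$. By (8),

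$$
\Psi(e+\zeta v)-\Psi(e)\le\zeta^\flat\langle v,\varphi\rangle+\frac\lambda{2d}(\zeta^\flat)^2 .
$$

Use (9) with $k^\flat$ in place of $k$, and sum over bonds. Each site lies on $2d$ bonds, so (17) yields

$$
S\Psi\le\tfrac12\langle k^\flat,\Delta\varphi\rangle+\tfrac38\lambda\sum_x(k_x^\flat)^2
\le\lambda\sum_x\Big[\tfrac12(1+\bar e)k_x^\flat-\tfrac18(k_x^\flat)^2\Big].
$$

Hence

$$
N^{-d}\,\mathbb ES\Psi\le C\lambda-\lambda X/16 .\tag{18}
$$

*The Hamiltonian motion.* By (10), we must estimate $\mathbb E(p_0a_0)$. Let $\nabla_i$ be the forward difference in the $i$th direction. The derivatives of $U_0$ are bounded, so $|a_0|$ is at most a constant times a finite sum of terms $|\nabla_i\varphi_y|$. Since $\sum_i\|\nabla_i\varphi\|_2^2\le2\lambda\Psi$, we have the crude bound

$$
|\mathbb E(p_0a_0)|\le C\sqrt\lambda .\tag{19}
$$

For a better bound we distinguish two cases.

Suppose $h_0>0$. Then $u=1-\varphi$ is nonnegative and vanishes at $0$. For neighbors $x,y$ it satisfies $u_y\le2d\,u_x+|\Delta\varphi_x|$. Iterating along paths from the origin, we get $|a_0|\le C\sum_{|y|\le R}|\Delta\varphi_y|$, where $R$ depends only on the range of $U_0$. By (17) and the Cauchy–Schwarz inequality,

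$$
\big|\mathbb E(p_0a_0\mathbf 1_{\{h_0>0\}})\big|\le C\lambda\sqrt{1+X}.\tag{20}
$$

For the other case we use the discrete Gagliardo–Nirenberg inequality

$$
\|\nabla_i\varphi\|_4^2\le3\|\varphi\|_\infty\|\Delta\varphi\|_2 .
$$

To verify it, sum by parts and use $|s^3-t^3|\le\frac32|s-t|(s^2+t^2)$, obtaining

$$
\|\nabla_i\varphi\|_4^4\le3\|\varphi\|_\infty\|\nabla_i^*\nabla_i\varphi\|_2\|\nabla_i\varphi\|_4^2 .
$$

Parseval's identity gives $\|\nabla_i^*\nabla_i\varphi\|_2\le\|\Delta\varphi\|_2$, and the inequality follows. With (17) and translation invariance, it implies $\mathbb Ea_0^4\le C\lambda^2(1+X)$.

The variable $Y=p_0a_0\mathbf 1_{\{h_0=0\}}$ is odd in $p_0$, and $Y^2\le2k_0^\flat a_0^2$. Hence $\mathbb EY^2\le C\lambda(1+X)$, and (5) gives

$$
|\mathbb EY|\le C\sqrt{\lambda D_N(1+X)} .\tag{21}
$$

The first inequality in (12) follows from (18) and (19). The second follows from (18), (20), (21) and Young's inequality.

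### 2.4. *The functional for the chain.*

The forces are now unbounded, and we use instead the slow variation of $\pi$ in dimension one. Here $\pi(x)=\pi(0)\beta^{-|x|}$, where $\beta>1$ solves $\beta+\beta^{-1}-2=\lambda$. Thus $\beta-1\le C\sqrt\lambda$. For every $u\ge0$, the values of $\pi*u$ at neighboring sites differ by a factor of at most $\beta$.

Note that $e\ge1$, $w\ge1$ and $\mathbb Ew_0=\mathbb Ee_0=\bar e$. Define

$$
\Psi(e)=\sum_x\frac{\bar e-e_x}{w_x},\qquad X=\mathbb E\frac{k_0e_0}{w_0^2}.\tag{22}
$$

Since $w_0\ge\pi(0)e_0$, $X$ is finite. We shall use the two inequalities

$$
\sum_x\frac{e_x}{w_x}\le N,\qquad \pi*\frac1{w^2}\le\pi*\frac e{w^2}\le\frac4w .\tag{23}
$$

The first follows from $e=w-\lambda^{-1}\Delta w$ and

$$
\sum_x\frac{\Delta w_x}{w_x}=\sum_x\frac{(w_{x+1}-w_x)^2}{w_xw_{x+1}}\ge0 .
$$

For the second, regard $e$ as a periodic sequence. For $y\ge0$ put $s_y=\pi(0)\sum_{j=0}^y\beta^je_j$, and put $s_{-1}=0$. Then $w_y\ge\beta^{-y}\max(s_y,w_0)$, whence

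$$
\sum_{y\ge0}\pi(y)\frac{e_y}{w_y^2}\le\sum_{y\ge0}\frac{s_y-s_{y-1}}{\max(s_y,w_0)^2}\le\int_0^\infty\frac{ds}{\max(s,w_0)^2}=\frac2{w_0}.
$$

The sum over $y\le0$ is treated in the same way.

*Proof of* (11) *and* (13). At time zero, at sites farther than $\sqrt N$ from the ends of the interval, periodization changes $w$ by $o(1)$ in $L^1$. The summands in (22) are dominated by $\bar e+e_x$. Hence $\psi(0)\to\mu((\bar e-e_0)/w_0)$ as $N\to\infty$. This limit tends to $0$ with $\lambda$, because $w_0\to\bar e$ in probability. This proves (11).

By (23) and the Cauchy–Schwarz inequality,

$$
\psi\ge\mathbb E\frac{\bar e}{w_0}-1=\mathbb E\frac{(w_0-\bar e)^2}{\bar e\,w_0}\ge\frac{(\mathbb E|w_0-\bar e|)^2}{\bar e^{\,2}} .
$$

This is the first inequality in (13). For the second, note that

$$
\mathbb E(k_0-K)_+\le\mathbb E\big(e_0\mathbf 1_{\{w_0>2\bar e\}}\big)+4\bar e^{\,2}X/K .
$$

The set $I=\{y:\beta^{|y|}\le5/3\}$ has $\pi(I)\ge c$. If $y\in I$ and $w_y>2\bar e$, then $w_0>6\bar e/5$. By translation invariance,

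$$
\pi(I)\,\mathbb E\big(e_0\mathbf 1_{\{w_0>2\bar e\}}\big)
=\mathbb E\sum_{y\in I}\pi(y)e_y\mathbf 1_{\{w_y>2\bar e\}}
\le\mathbb E\big(w_0\mathbf 1_{\{w_0>6\bar e/5\}}\big)\le6\,\mathbb E|w_0-\bar e| .
$$

This completes the proof of (13).

*The gradient.* We have $\varphi=-1/w+\pi*\big((e-\bar e)/w^2\big)$. By concavity, $\Delta(-1/w)\le\Delta w/w^2=\lambda(w-e)/w^2$. Using (4), (23) and the slow variation of convolutions, we find

$$
|\varphi_{x\pm1}-\varphi_x|\le\frac{C\sqrt\lambda}{w_x},\qquad
\Delta\varphi\le\frac{C\lambda}w-\frac{2\lambda e}{w^2}.\tag{24}
$$

*The collisions.* Fix $b=\{x,y\}$ and put $u=\pi*v$. Let $\tilde e$ lie on the segment from $e$ to $e+\zeta v$, and put $\tilde w=\pi*\tilde e$. The profile $\tilde e$ is nonnegative and arises from $e$ by moving mass one step, so $\tilde w\ge w/\beta$. Half the second derivative of $\Psi$ at $\tilde e$, in the direction $v$, is

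$$
\sum_j\frac{v_ju_j}{\tilde w_j^2}+\sum_j\frac{(\bar e-\tilde e_j)u_j^2}{\tilde w_j^3}
\le\frac{\lambda\beta^2}{\min(w_x,w_y)^2}+C\sum_j\frac{u_j^2}{w_j^3},
$$

where we used (8).

Let $\pi_N$ be the periodization of $\pi$. Then $|u_j|\le C\sqrt\lambda\,\pi_N(j-x)$ and $\pi_N(j-x)(k_x+k_y)\le\beta w_j$. Since $|\zeta|\le k_x+k_y$, (23) gives

$$
\zeta^2\sum_j\frac{u_j^2}{w_j^3}\le C\lambda(k_x+k_y)\,(\pi*w^{-2})_x\le C\lambda\,\frac{k_x+k_y}{w_x}.
$$

The sum of the last expression over all bonds is at most $C\lambda N$, again by (23). Taylor's formula, (9) and (24) now yield

$$
S\Psi\le\tfrac12\langle k,\Delta\varphi\rangle+\tfrac34\beta^4\lambda\sum_x\frac{k_x^2}{w_x^2}+C\lambda N
\le C\lambda N-\frac\lambda8\sum_x\frac{k_xe_x}{w_x^2},\tag{25}
$$

provided $\lambda$ is so small that $\beta^4\le7/6$.

*The Hamiltonian motion.* In the present case (10) reads

$$
2a_0=V'(r_0)(\varphi_0-\varphi_1)+V'(r_{-1})(\varphi_{-1}-\varphi_0).
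$$

Since $V'^2\le CV$, (24) gives $(p_0a_0)^2\le C\lambda\,k_0e_0/w_0^2$. From (23) and (5), respectively,

$$
|\mathbb E(p_0a_0)|\le C\sqrt\lambda,\qquad|\mathbb E(p_0a_0)|\le C\sqrt{\lambda D_NX}.
$$

Together with (25), these bounds give (12). The proof of Theorem 3 is complete. $\square$

## 3. Proofs of Theorems 1 and 2.

We now work in infinite volume. The sets $\{\sum_x\exp(-|x|/2)|\omega_x|^2\le K\}$ are compact in $\Omega$. Hence the translation-invariant laws with energy at most $\bar e$ form a compact set, which contains every $\mu_t$ and $\bar\mu_t$.

We first identify the limit points of $\bar\mu_t$. Call a law *rotation invariant* if it is invariant under every rotation (1) of every bond.

**LEMMA 3.** *Let $\nu$ be stationary and rotation invariant, with $\sup_x\nu(|\omega_x|^2)<\infty$. Then the averages of $p_x^2$ over increasing cubes converge $\nu$-a.s. to a variable $T$. Given $(\eta,T)$, the velocities are independent centered Gaussians of variance $T$. If $T>0$ a.s., then:*

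(a) *for the rotors, the conditional law given $T$ belongs to $\mathscr G_T$;*

(b) *for the chain, if $n^{-1}\sum_{y=1}^nV'(r_y)$ converges in $L^1(\nu)$ to a variable $\tau$, the conditional law given $(T,\tau)$ is $G_{T,\tau}$.*

### 3.1. *Conserved quantities are uncorrelated with the temperature.*

Let $\bar\mu_{t_n}\to\nu$, with $t_n\to\infty$. The law $\nu$ is translation invariant. It is stationary by Lemma 1, and rotation invariant by Theorem 3(iii). The one-site entropy bound of Lemma 2 is preserved by averages and weak limits, so $p_0$ has a density under $\nu$. Therefore $T>0$ a.s., and Lemma 3 applies. For the chain, $\tau$ exists by the ergodic theorem.

Call a function $g$ *uniformly integrable* if $\lim_{K}\limsup_n\bar\mu_{t_n}((|g|-K)_+)=0$. If such a function is continuous, then $\bar\mu_{t_n}(g)\to\nu(g)$. By Theorem 3(ii), $k_0$ is uniformly integrable.

Let $g_x$ be either $e_x-\bar e$ or, for the chain, $r_x-\bar r$. Suppose that $g_0$ is uniformly integrable and that

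$$
\limsup_{t\to\infty}\bar\mu_t\big(|(\pi_{\varepsilon/t}*g)_0|\big)\le C\sqrt\varepsilon\qquad(0<\varepsilon<1).\tag{26}
$$

We claim that

$$
\nu\big(g_0\exp(-u^2T/2)\big)=0\qquad(u\in\mathbb R).\tag{27}
$$

Put $c_y=\cos(up_y)$ and $\pi=\pi_{\varepsilon/t}$, and fix $x\ne0$. Let $g^K$ be the truncation of $g_0$ to $[-K,K]$. For $y\neq0$, exchanging $p_x$ and $p_y$ does not affect $g^K$. So Theorem 3(iii) gives

$$
\Big|\bar\mu_t(g^Kc_x)-\sum_y\pi(y)\bar\mu_t(g^Kc_y)\Big|\le2K\pi(0)+CK\kappa(t)\big(|x|+\sqrt{t/\varepsilon}\big),
$$

which tends to zero as $t\to\infty$. On the other hand, by translation invariance,

$$
\sum_y\pi(y)\bar\mu_t(g_0c_y)=\bar\mu_t\big((\pi*g)_0\,c_0\big).
$$

Let $t=t_n\to\infty$, then $K\to\infty$, and finally $\varepsilon\to0$. We obtain $\nu(g_0c_x)=0$. By Lemma 3, this is (27).

We shall use (27) in the following way. Suppose that it holds for $g_0=e_0-\bar e$, and that $\nu(e_0\,|\,T)$ is a strictly increasing function of $T$ on a set of full measure. The case $u=0$ gives $\nu(e_0)=\bar e$. The case $u=1$ then says that a strictly increasing and a strictly decreasing function of $T$ have zero covariance. This forces $T$ to be a.s. constant.

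### 3.2. *Limit points for the chain.*

We first prove a virial inequality. Write $\langle u,v\rangle_s=\mu_s(u_0v_0)$ for translation-covariant fields, and $\|\cdot\|_s$ for the corresponding norm. Put

$$
z=r-\bar r,\qquad(\nabla p)_x=p_{x+1}-p_x,\qquad J=(\lambda-\Delta)^{-1},\qquad\lambda=\varepsilon/t,
$$

so that $\lambda Ju=\pi*u$. Define

$$
\Gamma(s)=\gamma\langle z,Jz\rangle_s+\langle Jz,\nabla p\rangle_s .
$$

We have $Az=\nabla p$, $A\nabla p=\Delta V'(r)$ and $Sp=-2p$. Applying Dynkin's formula to each quadratic term, we get

$$
\begin{aligned}
\Gamma'(s)&=\langle J\nabla p,\nabla p\rangle_s+\langle Jz,\Delta V'(r)\rangle_s\\
&\le\|p\|_s^2-\langle z,V'(r)\rangle_s+\langle\pi*z,V'(r)\rangle_s .
\end{aligned}\tag{28}
$$

By conservation of energy, the right-hand side is at most $C$. Also,

$$
|\langle Jz,\nabla p\rangle_s|\le\langle z,Jz\rangle_s^{1/2}\|p\|_s .
$$

Hence $\Gamma(s)\ge\frac\gamma2\langle z,Jz\rangle_s-C$. Moreover $\Gamma(0)=o(t)$, because $\langle z,\pi*z\rangle_0\to0$ by ergodicity. It follows that, uniformly in $s\le t$,

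$$
\|\pi*z\|_s^2\le\lambda\langle z,Jz\rangle_s\le C\varepsilon+o(1).\tag{29}
$$

Put $W=(r_0-\bar r)V'(r_0)$. Integrate (28) over $[0,t_n]$, use (29), and let $n\to\infty$ and then $\varepsilon\to0$. Since $k_0$ is uniformly integrable, we obtain

$$
\limsup_n\bar\mu_{t_n}(W)\le\nu(p_0^2)=\nu(T).\tag{30}
$$

The function $z_0$ is uniformly integrable, being bounded in $L^2$, and it satisfies (26) by (29). Thus (27) holds for $g=z$. Uniqueness of Laplace transforms gives

$$
\nu(r_0\,|\,T)=\bar r .\tag{31}
$$

Let $\ell(T,\tau)=G_{T,\tau}(r_0)$. For fixed $T$, this is a strictly increasing bijection of $\mathbb R$ in the variable $\tau$. Define $\tau_0(T)$ by $\ell(T,\tau_0(T))=\bar r$. Integration by parts gives $G_{T,\tau}(W)=T+\tau(\ell(T,\tau)-\bar r)$. With (31), this implies

$$
\nu(W\,|\,T)=T+\nu\big((\tau-\tau_0(T))(\ell(T,\tau)-\bar r)\,\big|\,T\big)\ge T .\tag{32}
$$

By (2), $W\ge cV(r_0)-C$. In particular, $W$ is bounded below, and (30) and (32) give

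$$
\nu(T)\le\nu(W)\le\liminf_n\bar\mu_{t_n}(W)\le\limsup_n\bar\mu_{t_n}(W)\le\nu(T).
$$

So equality holds throughout, and this has two consequences. First, equality in (32) forces $\tau=\tau_0(T)$ a.s. Second, $\bar\mu_{t_n}(W)\to\nu(W)$, so $W$ is uniformly integrable. Hence so are $V(r_0)$ and $e_0$. By Theorem 3(i), (27) now holds for $g=e-\bar e$.

We have $\nu(e_0\,|\,T)=\mathscr E(T)$, where

$$
\mathscr E(T)=T/2+G_{T,\tau_0(T)}\big(V(r_0)\big).
$$

This function is strictly increasing. Indeed, let $T_1<T_2$, and let $f_i$ be the density of $r_0$ under $G_{T_i,\tau_0(T_i)}$. The two densities have the same mean, so

$$
0\le\int(f_2-f_1)\log\frac{f_2}{f_1}\,dr=\Big(\frac1{T_1}-\frac1{T_2}\Big)\int V\,(f_2-f_1)\,dr .
$$

By the last paragraph of Section 3.1, $T$ is a constant $T_*$, and $\mathscr E(T_*)=\bar e$. This equation determines $T_*$, and then $\tau_*=\tau_0(T_*)$. We have proved the first assertion of Theorem 1, and that $\nu=G$.

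### 3.3. *Limit points for the rotors.*

Here $e_0$ is uniformly integrable, since $U_0$ is bounded. So (27) holds for $g=e-\bar e$.

We use the variational principle: a translation-invariant Gibbs law of the angles at temperature $T$ maximizes $s(\cdot)-\langle U_0\rangle/T$ among translation-invariant laws, where $s$ is the entropy per site and $\langle U_0\rangle$ is the mean of $U_0$. See Chapter 15 of Georgii (2011).

Let $\nu_i\in\mathscr G_{T_i}$ be translation invariant, with $T_1<T_2$. Adding the two variational inequalities gives $\nu_1(U_0)\le\nu_2(U_0)$, and therefore

$$
\nu_1(e_0)<\nu_2(e_0).\tag{33}
$$

The variable $T$ is translation invariant, so the conditional laws of $\nu$ given $T$ are translation-invariant Gibbs states. By (33) and the last paragraph of Section 3.1, $T$ is a constant $T_*$ and $\nu(e_0)=\bar e$. By (33), no other temperature is compatible with the energy $\bar e$. This proves the first assertion of Theorem 2, and that $\nu\in\mathscr G_*$.

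### 3.4. *Individual trajectories and typical times.*

Let $\mathscr G$ be $\{G\}$ for the chain and $\mathscr G_{T_*}$ for the rotors. In both cases $\mathscr G$ is described by countably many linear conditions $\nu(g)=0$, with $g$ bounded. Hence a random probability measure $\rho$ belongs to $\mathscr G$ a.s., provided that

$$
\nu':=E(Z\rho)\in\mathscr G\quad\text{for every bounded random variable }Z\ge0\text{ with }EZ=1 .\tag{34}
$$

*Proof of parts* (a). Since the measures $E\rho_t=\bar\mu_t$ are tight, so are the laws of $\rho_t$. Let $\rho$ be a limit in distribution along times tending to infinity. Then $\nu=E\rho$ is a limit point of $\bar\mu_t$, so $\nu\in\mathscr G$. We verify (34).

For bounded continuous $g$ and $u>0$,

$$
\rho_t(P_ug-g)=\frac1t\int_0^t\big[P_ug(\omega(s))-g(\omega(s+u))\big]\,ds+O(u/t).
$$

The integrand is centered, and its values at times more than $u$ apart are orthogonal. So the expression tends to zero in $L^2$, and $\rho(P_ug)=\rho(g)$ a.s. Thus $\nu'$ is stationary. It also has a bounded density $\chi$ with respect to $\nu$.

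Start the process from $\nu$. Stationarity of $\nu'$ gives $E_\nu[\chi(\omega(0))\chi(\omega(u))]=\nu(\chi^2)$. As $\nu$ is stationary too, $\chi(\omega(u))=\chi(\omega(0))$ a.s. for each $u$.

Let $s$ run over the collision times of a fixed bond $b$ in $(0,1)$. The compensation formula gives

$$
E_\nu\sum_s|\chi(\omega(s-))-\chi(\omega(0))|=\gamma\int_0^1E_\nu|\chi(\omega(u))-\chi(\omega(0))|\,du=0 .
$$

Using also the Markov property and the rotation invariance of $\nu$, we have

$$
E_\nu\sum_s|\chi(\omega(1))-\chi(\omega(s))|=\gamma\int_0^1E_\nu|\chi(\omega(1-u))-\chi(\omega(0))|\,du=0 .
$$

Therefore $\chi$ a.s. does not change at the collisions of $b$. By the compensation formula again, $\Pi_b\chi=\chi$ $\nu$-a.e., so $\nu'$ is rotation invariant.

Since $\chi$ is bounded, we still have $T=T_*$ under $\nu'$, and $\tau=\tau_*$ for the chain. Lemma 3 now gives (34). Thus every limit $\rho$ lies in $\mathscr G$ a.s., which proves (a) in both theorems.

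*Proof of parts* (b). Choose $s$ uniformly in $[0,t]$, and let $\rho$ now be a limit in distribution of the random measure $\mu_s$ as $t\to\infty$. Again $\nu=E\rho$ is a limit point of $\bar\mu_t$. This time $\nu'$ is translation invariant, and hence so is its bounded density $\chi$ with respect to $\nu$.

Such a function agrees $\nu$-a.e. with a tail-measurable one, as one sees by approximating it by local functions and translating them to infinity. Multiplication by $\chi$ therefore preserves the conditional laws in finite sets. This gives (34), so $\rho\in\mathscr G$ a.s.

Finally, $\rho(e_0)\le\bar e$ a.s., while $E\rho(e_0)=\nu(e_0)=\bar e$. Thus $\rho(e_0)=\bar e$ a.s. Writing $\mathscr G_*=\{G\}$ for the chain, we conclude that

$$
\frac1t\int_0^t\operatorname{dist}(\mu_s,\mathscr G_*)\,ds\to0 .
$$

For a bounded nonnegative function, convergence of the time averages to zero is equivalent to convergence to zero outside a set of density zero. Theorems 1 and 2 are proved. $\square$

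## APPENDIX

**PROOF OF LEMMA 1.** Consider two evolutions which obey the equations of motion near $x$ and use the same collisions there. Put $d_x(t)=E|\omega_x(t)-\omega'_x(t)|^2$. The forces are Lipschitz and of finite range, and (1) is a linear isometry. Hence, for some $R$,

$$
d_x(t)\le d_x(0)+C\int_0^t\sum_{|y-x|\le R}d_y(s)\,ds .\tag{35}
$$

The second moments $E|\omega_x(t)|^2$ satisfy the same inequality with an additional term $Ct$.

Run the dynamics in a finite cube, holding the outside coordinates at zero and using only interior bonds. Gronwall's inequality gives

$$
E\|\omega(t)\|^2\le C_t(1+\|\omega(0)\|^2),
$$

uniformly in the cube. Take two cubes whose boundaries are farther than $nR$ from $x$. Iterating (35) $n$ times shows that the corresponding evolutions satisfy

$$
d_x(t)\le C_t(1+\|\omega(0)\|^2)\exp(|x|+nR)\frac{(Ct)^n}{n!}.
$$

So the finite evolutions converge. The same estimate gives uniqueness among solutions with these moment bounds, and hence the Markov property.

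Summing (35) with the weights $\exp(-|x|)$ gives mean-square continuity in the initial configuration. Thus $P_t$ preserves bounded continuous functions. Second moments that are bounded uniformly in $x$ remain so on bounded time intervals, which justifies Dynkin's formula for the stated functions. Since

$$
Le_0=\frac\gamma2\Delta k_0+\sum_y(p_y\partial_yU_0-p_0\partial_0U_y)
$$

has mean zero under translation-invariant laws, $\mu_t(e_0)=\bar e$.

Finally, couple the infinite system with the periodic one, before averaging over translations, using the same initial values and interior collisions. By conservation of energy, the second moments of the periodic system are at most $CN^d$. Iterating (35) shows that $d_x(t)\to0$ uniformly over sites farther than $\sqrt N$ from the boundary. The other sites form a vanishing fraction of the cube, and the last assertion follows. $\square$

**PROOF OF LEMMA 2.** By (H) and the finiteness of $\bar e$, the restriction of $\mu$ to the cube has relative entropy at most $CN^d$ with respect to $m_N$. By convexity, so does $\mu_0^N$.

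The Hamiltonian flow and the rotations preserve $m_N$. Moreover, the inequality $(s-t)(\log s-\log t)\ge4(\sqrt s-\sqrt t)^2$ gives

$$
\int(f-\Pi_bf)\log f\,dm_N\ge4\big\|\sqrt f-\Pi_b\sqrt f\big\|_{L^2(m_N)}^2 .
$$

Therefore

$$
H(\mu_t^N\,|\,m_N)+4\gamma N^d\int_0^tD_N(s)\,ds\le H(\mu_0^N\,|\,m_N)\le CN^d .
$$

For $f_0$ bounded above and away from zero, this follows by differentiation, after composing $f_t$ with the Hamiltonian flow. The general case follows by truncation, since entropy is lower semicontinuous and $D_N$ is continuous for $L^1$ convergence of densities.

Under $m_N$ the velocities are independent standard Gaussians. Superadditivity of relative entropy and translation invariance then give the bound for $p_0$.

The function $\Pi_b\sqrt f$ is invariant under every orthogonal transformation $\sigma$ of the two velocities of $b$. For these transformations,

$$
\|\sqrt f\circ\sigma-\sqrt f\|_{L^2(m_N)}\le2\sqrt{D_N}.
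$$

If $\sigma$ changes the sign of $p_0$ and $Y$ is odd, then $\mathbb EY=\frac12\int Y(f-f\circ\sigma)\,dm_N$. Factoring $f-f\circ\sigma$ as a difference of squares and applying the Cauchy–Schwarz inequality gives (5).

The exchange of $p_x$ and $p_y$ is a product of fewer than $2|x-y|$ exchanges of neighbors. By the triangle inequality, the norm above is then at most $4|x-y|\sqrt{D_N}$. The same factorization gives (6). $\square$

**PROOF OF LEMMA 3.** The rotations of the bonds of a cube generate the special orthogonal group acting on its velocities. Since the cube is arbitrary, every finite family of velocities has a spherically symmetric law, conditionally on $\eta$. An infinite sequence with this property is a mixture of sequences of independent centered Gaussians with a common variance; see Kingman (1972). This gives the first two assertions.

Let $g(\eta)$ be a local $C^1$ function, and let $h$ be a $C^1$ function of finitely many $p_y$ with $y\ne x$. Assume that both are bounded, with bounded derivatives. Stationarity and rotation invariance give $\nu(A(p_xgh))=0$. Now

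$$
A(p_xgh)=F_xgh+p_xh\sum_yp_y\partial_yg+p_xg\sum_yF_y\frac{\partial h}{\partial p_y}.
$$

Integrating first in $p_x$, we get $\nu((F_xg+T\partial_xg)h)=0$. Since $T$ is a function of $(p_y)_{y\neq x}$, it follows that

$$
\nu(F_xg+T\partial_xg\,|\,T)=0 .\tag{36}
$$

For the rotors, take $g$ to be a function of $q_x$ times a function of other angles. Then (36) says that the conditional law $f$ of $q_x$, given $T$ and the other angles, solves $T\partial_xf=F_xf$ in the sense of distributions. Hence it is the Gibbs density, and (a) follows.

For the chain, sum (36) over the sites $x+1,\dots,y$, with $y$ beyond the support of $g$, and then average over $y$. We obtain

$$
\nu\Big((\tau-V'(r_x))\,g+T\frac{\partial g}{\partial r_x}\,\Big|\,T\Big)=0 .
$$

The variable $\tau$ is a function of $(r_y)_{y\ne x}$. As before, the conditional law of $r_x$ given $T$ and $(r_y)_{y\ne x}$ has density proportional to $\exp\{-(V(r)-\tau r)/T\}$. This depends only on $(T,\tau)$, so the $r_x$ are conditionally independent given $(T,\tau)$. This proves (b). $\square$
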